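\documentclass[preprint,12pt]{elsarticle}
\usepackage{bm,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\br{\bm{r}}
\newcommand\bp{\bm{p}}
\newcommand\bP{\bm{P}}
\newcommand\bx{\bm{x}}
\newcommand\bw{\bm{w}}
\newcommand\by{\bm{y}}
\newcommand\bz{\bm{z}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\fn{\mathfrak{n}}
\newcommand\sD{\mathsf{D}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\title{Explicit Symplectic Integrators for Massive Point Vortices with Energy Errors Independent of the Mass}
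\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even order $m$, we construct explicit symplectic integrators for massive point vortices whose absolute error in the Hamiltonian is $O(h^{m})$ uniformly in the mass parameter $\eps\in(0,1]$. The estimate holds for data of bounded energy and for times up to $\exp(c/\sqrt h)$, as long as the vortices avoid each other and the wall. The time step $h$ need not resolve the fast oscillations or satisfy a non-resonance condition. The integrators conserve the angular momentum exactly and converge with order $m$ uniformly in $\eps$. The earlier estimate for this system, due to Ohsawa, is $O(h^{2}/\eps)$; it requires $h\ll\eps$ and assumes that the numerical solution stays near the kinematic subspace. One step of our methods takes $O(1+\ln\eps/\ln h)$ force evaluations. We prove that, for $\eps\ge e^{-1/h}$, this count is optimal up to a constant factor among splitting methods whose coefficients do not depend on the potential.
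\end{abstract}
\end{frontmatter}

\section{Massive Point Vortex Dynamics}
\subsection{Model and Hamiltonian}
This paper is about computing the motion of $N$ vortices with filled cores in a two-component Bose--Einstein condensate, using time steps that do not shrink with the core mass. We use the model of Richaud et al.~\cite{RPF} in the form given by Ohsawa~\cite{Oh}. The vortices have charges $q_j=\pm1$, positions $\br=(\br^{1},\dots,\br^{N})\in\R^{2N}$, and canonical momenta $\bp\in\R^{2N}$. The Hamiltonian is
\begin{equation}\label{eq:H}
 H=\frac{1}{2\eps}\norm{\bP}^{2}+E(\br),\qquad \bP:=\bp-\cJ\br=\eps\dot\br,
\end{equation}
where $\eps$ measures the core mass, $\cJ:=\operatorname{diag}(q_1J,\dots,q_NJ)$ with $J:=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and
\begin{equation}\label{eq:E}
 E(\br)=\sum_{j}\ln(1-|\br^j|^{2})+\sum_{j<k}q_jq_k\ln\frac{1-2\br^j\cdot\br^k+|\br^j|^{2}|\br^k|^{2}}{|\br^j-\br^k|^{2}}.
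\end{equation}
The potential is real-analytic on the set $\cU$ of configurations of distinct points in the open unit disc. Its rotational symmetry gives the conserved angular momentum $\ell:=\sum_j\br^j\times\bp^j$.

Except in Section~\ref{sec:dipole} and in statements about $\ell$, the function $E$ may be any real-analytic function on an open set $\cU\subset\R^{2N}$.

\subsection{Guiding Centers and Fast Rotation}
We work in the coordinates $\bz=(\bx,\bw)$ given by
\[
 \bx:=\tfrac12(\br-\cJ\bp),\qquad \bw:=\tfrac12(\br+\cJ\bp)=\tfrac12\cJ\bP .
\]
In these coordinates, the Hamiltonian vector field of a function $F$ is
\begin{equation}\label{eq:XF}
 X_F=\tfrac12(\cJ\nabla_{\bx}F,\,-\cJ\nabla_{\bw}F).
\end{equation}
We write $\varphi^F_t$ for its flow and put $\{F,F'\}:=DF'\cdot X_F$, so that $[X_F,X_{F'}]=X_{\{F,F'\}}$. The Hamiltonian~\eqref{eq:H} becomes
\[
 H=\omega I+B,\qquad \omega:=2/\eps,\qquad I:=\bw\cdot\bw,\qquad B:=E(\bx+\bw).
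\]
The flow of $I$ is the $2\pi$-periodic rotation $R_\phi(\bx,\bw):=(\bx,e^{-\phi\cJ}\bw)$. Its fixed set $\cK:=\{\bw=0\}=\{\bP=0\}$ is the \emph{kinematic subspace} of \cite{ORG}, near which the motion follows the massless Kirchhoff equations.

\subsection{Energy Errors in the Small-Mass Regime}
The integrators of \cite{Oh} are composed of the exact flows of $\omega I$ and $B$:
\[
 \Phi^A_t:=R_{\omega t},\qquad \Phi^B_t:=\id+tX_B .
\]
For the Strang splitting with step $h$ and $\bz_0\in\cK$, the main theorem of \cite{Oh} gives
\begin{equation}\label{eq:old}
 H(\bz_n)-H(\bz_0)=O(h^{2}/\eps).
\end{equation}
It assumes that the numerical positions stay in a compact subset of $\cU$, and also that $\norm{\bP_n}=O(\eps)$. Its proof carries a remainder of size $nh\,\eps^{-2}e^{-c\eps/h}$, so it is a statement about steps $h\ll\eps$.

We shall compose the same two flows so that \eqref{eq:old} is replaced by $O(h^m)$ for every $\eps\in(0,1]$, with no assumption on $\bP_n$ (Theorem~\ref{thm:main}). This does not follow from uniform accuracy of $\bz_n$, even for one step. An error of size $d$ transverse to $\cK$ adds $2d^{2}/\eps$ to the energy, and this is unbounded as $\eps\to0$ if $d$ is a fixed power of $h$. Theorem~\ref{thm:lower} shows that a bounded number of stages cannot overcome this obstacle.

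\section{Splitting Integrators with Mass-Independent Time Steps}
The system has the form of planar charged-particle motion in a strong constant magnetic field, observed on the time scale of the drift. Large-step integrators for magnetized particles are analyzed in \cite{HLS,LW,HM,WJ}. Uniformly accurate methods for general oscillatory problems include the averaging-based schemes of \cite{CLMV} and the implicit second-order schemes of \cite{WZ}, which have long-time near-conservation properties. For the present scaling, Qi and Deng~\cite{QD} obtain arbitrary uniform order on bounded time intervals with explicit exponential integrators. Uniform order by itself is therefore known. To our knowledge, what is new here is an absolute energy bound that is uniform in $\eps$ over exponentially long times for explicit symplectic methods, together with its optimal cost.

We borrow three devices. The first is processing by products of the split flows \cite{WHT}, based on a normal form computed in a free Lie algebra, in the spirit of \cite{MS}. The second is Uhrig's pulse sequence from quantum control \cite{Uh,YL}. The third is to cycle the phase of a symmetry from step to step, as in symmetry-protected quantum simulation \cite{TSCT}; the nearly periodic maps of \cite{BHL} use a related idea to obtain formal adiabatic invariants.

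\subsection{Splitting Maps}
A \emph{splitting map with $s$ kicks} is a composition of $s$ maps $\Phi^B_t$ and any number of maps $\Phi^A_t$. The times $t$ are real and may depend on $h$ and $\eps$, but not on $\bz$ or $E$. Such a map is explicit and costs $s$ evaluations of $\nabla E$. Our building block is the rotated kick
\[
 K^\phi_t:=R_{-\phi}\circ\Phi^B_t\circ R_\phi=\id+tX^\phi,\qquad X^\phi:=X_{B\circ R_\phi},
\]
which is the exact flow of $B\circ R_\phi$.

We also use the triple jump \cite[Section~II.4]{HLW}: if $\Theta_\tau$ is a symmetric method of even order $k$, then
\begin{equation}\label{eq:tj}
 \Theta_{\gamma\tau}\circ\Theta_{(1-2\gamma)\tau}\circ\Theta_{\gamma\tau},\qquad\gamma:=\bigl(2-2^{1/(k+1)}\bigr)^{-1},
\end{equation}
is symmetric and of order $k+2$.

\subsection{Products of Kicks and the Processor}
Fix an even integer $m\ge2$ and set
\[
 M:=4m+1,\qquad \phi_a:=\frac{2\pi a}{6M+1}\quad(0\le a\le6M).
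\]
Let $\fn=\fn_1\oplus\dots\oplus\fn_M$ be the free real nilpotent Lie algebra of step $M$ on generators $\xi_0,\dots,\xi_{6M}$, graded by bracket length. The following factorization is classical (cf.~\cite[Chapter~1]{FS}). We include the proof because it produces the coefficients of our methods.

\begin{lemma}\label{lem:factor}
There are indices $a_1,\dots,a_{s_0}$ and real polynomials $c_1,\dots,c_{s_0}$ on $\fn$, depending only on $m$, such that
\[
 e^{\eta}=e^{c_1(\eta)\xi_{a_1}}\cdots e^{c_{s_0}(\eta)\xi_{a_{s_0}}}\qquad\text{for all }\eta\in\fn.
\]
\end{lemma}
\begin{proof}
Choose a basis of $\fn_j$ consisting of nested brackets $[\xi_{i_1},[\xi_{i_2},\dots,\xi_{i_j}]]$. By the Baker--Campbell--Hausdorff (BCH) formula, the logarithm of the nested group commutator of $e^{c\xi_{i_1}},e^{\xi_{i_2}},\dots,e^{\xi_{i_j}}$ is $c$ times this bracket plus terms of degree greater than $j$.

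Suppose that $g$ is a product for which $\log(g^{-1}e^\eta)$ has no terms of degree below $j$. Expand its part of degree $j$ in the basis, and multiply $g$ on the right by the corresponding commutators. This removes that part. Start with $g=1$ and do this for $j=1,\dots,M$. All operations are polynomial in $\eta$.
\end{proof}

For $\eta\in\fn$, define the splitting map
\[
 \Pi^\eta_\tau:=K^{\phi_{a_{s_0}}}_{c_{s_0}(\eta)\tau}\circ\dots\circ K^{\phi_{a_1}}_{c_1(\eta)\tau}.
\]

Let $\xi(\phi)$ be the $\fn_1$-valued trigonometric polynomial of degree $3M$ with $\xi(\phi_a)=\xi_a$. Its real Fourier coefficients form a basis of $\fn_1$. Hence the shifts $\xi(\phi)\mapsto\xi(\phi+\psi)$ define a circle action on $\fn_1$, which extends to $\fn$ by graded automorphisms. Its generator $\sD$ is a derivation, and each $\fn_j$ is the direct sum of the kernel and the image of $\sD$ in $\fn_j$. Adjoin $\sD$ to $\fn$ with $[\sD,\eta]:=\sD\eta$. Then there are $S=\sum_jS_j$ and $\zeta=\sum_j\zeta_j$, with $S_j,\zeta_j\in\fn_j$, such that
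\begin{equation}\label{eq:nf}
 e^{\ad S}(\sD+\xi_0)=\sD+\zeta,\qquad \sD\zeta=0.
\end{equation}
Indeed, the part of degree $j$ of this equation prescribes $\sD S_j+\zeta_j$ in terms of $S_1,\dots,S_{j-1}$. In particular, $\zeta_1$ is the mean of $\xi(\phi)$. Our \emph{processor} is
\[
 \chi:=\Pi^S_{\eps/2}.
\]

\subsection{Suppressing Leakage from the Kinematic Subspace}
A map that commutes with the reflection $R_\pi(\bx,\bw)=(\bx,-\bw)$ leaves $\cK$ invariant. The next composition commutes with $R_\pi$ to an order that grows linearly with the number of kicks. For odd $s\ge3$, set
\begin{equation}\label{eq:U}
 U^\phi_\tau:=K^{\phi+s\pi}_{b_s\tau}\circ\dots\circ K^{\phi+2\pi}_{b_2\tau}\circ K^{\phi+\pi}_{b_1\tau},\qquad
 b_j:=\frac12\Bigl(\cos\frac{(j-1)\pi}{s}-\cos\frac{j\pi}{s}\Bigr).
\end{equation}
Alternating between $E(\bx+\bw)$ and $E(\bx-\bw)$ resembles the extended phase space methods of \cite{Pi,Tao}, except that here $\bw$ is a physical variable. The weights are Uhrig's~\cite{Uh}. The next lemma is the universality theorem of Yang and Liu~\cite{YL}, stated for nonlinear flows and proved by a version of their Fourier argument.

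\begin{lemma}\label{lem:uhrig}
The Taylor series in $\tau$ of $U^\phi_\tau$ and $R_\pi\circ U^\phi_\tau\circ R_\pi$ agree through degree $s-1$.
\end{lemma}
\begin{proof}
Put $X_\pm:=\frac12(X^{\phi+\pi}\pm X^\phi)$ and $f(u):=\operatorname{sgn}\sin(su)$. Then $U^\phi_\tau$ is the solution map, from $u=0$ to $u=\pi$, of
\[
 \frac{d\bz}{du}=\frac{\tau}{2}\sin u\,\bigl(X_+(\bz)+f(u)X_-(\bz)\bigr).
\]
Conjugation by $R_\pi$ changes the sign of $X_-$. The coefficient of $\tau^n$ is a sum over words of length $n$ in the differential operators $X_\pm$, applied to the identity and weighted by iterated integrals $g(\pi)$. The empty word has $g=1$. Appending $X_+$ or $X_-$ replaces $g$ by the primitive, vanishing at $0$, of $\frac12g\sin u$ or $\frac12gf\sin u$, respectively.

Consider a word of length $n<s$ with $\nu$ letters $X_-$. We claim that $g$ is $2\pi$-periodic, that $g(-u)=(-1)^\nu g(u)$, and that the frequencies of $g$ lie in
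\[
 \{ks+j:\ k\equiv\nu \ (\mathrm{mod}\ 2),\ |j|\le n\}.
\]
We use induction on $n$. The function $f$ is odd, and its frequencies are odd multiples of $s$. So $g'$ has frequencies in the displayed set and has parity $(-1)^{\nu+1}$. Its mean vanishes: for even $\nu$ because $g'$ is odd, and for odd $\nu$ because $|ks+j|\ge s-n>0$. Thus $g$ is periodic and has the stated parity. Integration can add only the frequency $0$, which is allowed for even $\nu$ and is absent for odd $\nu$ because $g$ is then odd.

A continuous odd $2\pi$-periodic function vanishes at $\pi$. Hence the words with $n<s$ and odd $\nu$ do not contribute.
\end{proof}

The composition~\eqref{eq:U} is palindromic, and the case $n=1$ of the proof gives $U^\phi_\tau=\id+\tau X_++O(\tau^2)$. Therefore
\begin{equation}\label{eq:base}
 U^0_{\tau/4}\circ U^{\pi/2}_{\tau/2}\circ U^0_{\tau/4}
\end{equation}
is a symmetric second-order method for the Hamiltonian
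\[
 \overline B:=\frac14\sum_{a=0}^{3}B\circ R_{a\pi/2}.
\]
Let $\Theta^{m,s}_\tau$ be the method of order $m$ obtained from \eqref{eq:base} by repeated use of \eqref{eq:tj}. It has $3^{m/2}s$ kicks.

\subsection{Symplectic Integrators}\label{ssec:method}
Let $0<\eps\le1$ and $0<h\le1/2$. We define $\bz_{n+1}=\Psi_n(\bz_n)$ as follows.

If $\eps>\sqrt h$, the step already resolves the fast rotation. We then take for $\Psi_n$ the integrator of order $2m+2$ from \cite{Oh}, obtained by applying \eqref{eq:tj} repeatedly to $\Phi^A_{h/2}\circ\Phi^B_h\circ\Phi^A_{h/2}$.

If $\eps\le\sqrt h$, we first define a \emph{kernel} $\Theta$:
\begin{itemize}
\item[(a)] For $h^m\le\eps\le\sqrt h$, let
\[
 \Theta:=\Pi^{\eta}_{\sqrt h},\qquad \eta:=\sqrt h\,\sum_{j=1}^M\Bigl(\frac{\eps}{2\sqrt h}\Bigr)^{j-1}\zeta_j .
\]
\item[(b)] For $\eps<h^m$, let $\Theta:=\Theta^{m,s}_h$, where $s$ is the least odd integer with
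\begin{equation}\label{eq:s}
 s\ge2\Bigl(m+1+\frac{\ln\eps}{\ln h}\Bigr).
\end{equation}
\end{itemize}
With $L:=\lceil h^{-1/2}\rceil$ and $\alpha:=2\pi/L$, the integrator is
\begin{equation}\label{eq:method}
 \begin{gathered}
 \by_0:=\chi^{-1}(\bz_0),\qquad \by_{n+1}:=R_{-n\alpha}\circ\Theta\circ R_{n\alpha}(\by_n),\\
 \bz_n:=\chi(R_{n\omega h}\by_n).
 \end{gathered}
\end{equation}
Equivalently,
\[
 \Psi_n=\chi\circ R_{(n+1)\omega h-n\alpha}\circ\Theta\circ R_{n\alpha-n\omega h}\circ\chi^{-1},
\]
in which only two rotation angles depend on $n$. The physical angle $\omega h$ does not enter the recursion for $\by_n$, which is why no step-size resonances occur. The processor is needed only at the start and at output times.

\begin{proposition}\label{prop:structure}
Each $\Psi_n$ is a splitting map with at most $C_m(1+\ln\eps/\ln h)$ kicks, where $C_m$ depends only on $m$. It is symplectic and, for the potential~\eqref{eq:E}, conserves $\ell$ exactly.
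\end{proposition}
\begin{proof}
The numbers of kicks in the three cases are $3^m$, $3s_0$, and $2s_0+3^{m/2}s$. As noted in \cite{Oh}, $\Phi^A$ and $\Phi^B$ are flows of rotationally symmetric Hamiltonians, so all their compositions are symplectic and conserve $\ell$.
\end{proof}

\section{Modified Hamiltonian and Uniform Error Estimates}
Fix a compact set $\cC\subset\cU$ and a number $\Lambda>0$. We consider initial data of bounded energy:
\begin{equation}\label{eq:data}
 \br_0\in\cC,\qquad \norm{\bP_0}\le\Lambda\sqrt\eps .
\end{equation}
These include the data on $\cK$ treated in \eqref{eq:old}.

Choose $\delta\in(0,1]$ so that the real $20\delta$-neighborhood of $\cC$ lies in $\cU$ and $E$ has a bounded holomorphic extension to the complex $20\delta$-neighborhood. Set
\[
 \cN:=\{(\bx,\bw)\in\C^{4N}:\ \dist(\bx,\cC)<6\delta,\ \norm{\bw}<6\delta\}.
\]
This leaves a fixed margin around $\cN$ for Cauchy estimates and short flows. All constants below depend only on $m,N,\cC,\Lambda,\delta$, and the bound on $E$, and $h$ is small in terms of these data. In particular, no constant depends on $\eps$, $s$, or $n$. Until Section~\ref{ssec:main} we assume $\eps\le\sqrt h$.

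\subsection{Processed Hamiltonian}
Let $B^\flat$ be the Taylor polynomial of $B$ of degree $3M$ in $\bw$. For $\eta\in\fn$, let $\eta[\tau]$ be the function obtained by substituting $\tau B^\flat\circ R_{\phi_a}$ for $\xi_a$ and Poisson brackets for Lie brackets. Define
\[
 G:=\omega\,\zeta[1/\omega]=\sum_{j=1}^M(\eps/2)^{j-1}G_j,\qquad G_j:=\zeta_j[1].
\]
These functions are used only in the analysis.

\begin{proposition}\label{prop:nf}
Each $G_j$ is invariant under all $R_\phi$, and $G_1$ is the mean of $B^\flat\circ R_\phi$ over $\phi$. On $\cN$, for small complex $\tau$ and uniformly for $\eta$ in a bounded set,
\begin{equation}\label{eq:Pi}
 \Pi^\eta_\tau-\varphi^{\eta[\tau]}_1=O\bigl(|\tau|\,\norm{\bw}^{2M}+|\tau|^{M+1}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:Hchi}
 H\circ\chi=\omega I+G+O\bigl(\norm{\bw}^{2M}+\eps^M\bigr),
\end{equation}
and the gradient of the remainder obeys the same bound.
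\end{proposition}
\begin{proof}
The functions $B^\flat\circ R_\phi$ and $\xi(\phi)[1]$ are trigonometric polynomials in $\phi$ of degree at most $3M$. They agree at the $6M+1$ nodes, and hence for all $\phi$. Differentiating in $\phi$ gives $\{I,\eta[\tau]\}=(\sD\eta)[\tau]$ for $\eta\in\fn_1$, and the Jacobi identity extends this to $\fn$. Now \eqref{eq:nf} gives the statements on $G_j$, and also
\begin{equation}\label{eq:flat}
 (I+\tau B^\flat)\circ\varphi_1^{S[\tau]}=I+\zeta[\tau]+O(|\tau|^{M+1}).
\end{equation}

Let $F$ be a fixed holomorphic function. The coefficient of $\tau^j$ in $F\circ\Pi^\eta_\tau$ is a linear combination of $j$-fold brackets of $F$ with functions $B\circ R_{\phi_a}$. If $j\le M$ and we replace $B$ by $B^\flat$ in these functions, we obtain the coefficient of $\tau^j$ in $F\circ\varphi_1^{\eta[\tau]}$, by Lemma~\ref{lem:factor} and the BCH formula. The function $B-B^\flat$ vanishes to order $3M+1$ at $\bw=0$, and each bracket lowers this order by at most one. So the two coefficients differ by a function vanishing to order $2M+1$. It follows that $F\circ\Pi^\eta_\tau-F\circ\varphi_1^{\eta[\tau]}$ and its gradient obey the bound in \eqref{eq:Pi}.

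Taking the coordinate functions for $F$ proves \eqref{eq:Pi}. Next take $F=I$ and $F=B$, with $\eta=S$. The function $(B-B^\flat)\circ\varphi_1^{S[\tau]}$ and its gradient are $O((\norm{\bw}+|\tau|)^{3M})$. Combining these estimates with \eqref{eq:flat} at $\tau=1/\omega$, and multiplying by $\omega$, proves \eqref{eq:Hchi}.
\end{proof}

\subsection{Modified Equation for the Kernel}
On $\cN$ we have $\norm{\chi^{\pm1}(\bz)-\bz}\le C_0\eps$ for some $C_0\ge1$, and $D\chi=\id+O(\eps)$. We measure $\bw$ relative to the size it ought to have. Set
\[
 \rho:=\norm{\bP_0}+C_0\eps,\qquad |(\bx,\bw)|_\rho:=\max\{\norm{\bx},\norm{\bw}/\rho\},
\]
so that $\eps\le\rho\le C\sqrt\eps\le Ch^{1/4}$. For $0<a\le5\delta$, let
\[
 \cV_a:=\{(\bx,\bw)\in\C^{4N}:\ \dist(\bx,\cC)<a,\ \norm{\bw}<(1+a)\rho\}\subset\cN,
\]
and write $\norm{V}_a:=\sup_{\cV_a}|V|_\rho$. The set $\cV_a$ is invariant under real rotations $R_\phi$. It is the $a$-neighborhood of $\cC\times\{\norm{\bw}\le\rho\}$ in the norm $|\cdot|_\rho$, so Cauchy estimates in this norm have constants independent of $\rho$.

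Let $Z:=X_G$. Since $G$ is even in $\bw$, the $\bw$-component of $Z$ is $O(\norm{\bw})$. Hence $\norm{Z}_{5\delta}\le C$, and on smaller sets $\cV_a$ both $Z$ and its short-time flow are uniformly Lipschitz in $|\cdot|_\rho$.

\begin{proposition}\label{prop:kernel}
On $\cV_\delta$, the kernel $\Theta$ is the solution map, from $t=0$ to $t=h$, of an equation
\begin{equation}\label{eq:mod}
 \dot\by=Z(\by)+Y(\by,t),\qquad \norm{Y(\cdot,t)}_{2\delta}\le Ch^m .
\end{equation}
The field $Y$ is continuous in $t$, holomorphic in $\by$, real for real $\by$, and has a single-valued Hamiltonian.
\end{proposition}
\begin{proof}
We first find a holomorphic family of maps $\Gamma_\mu$, $|\mu|\le2$, with
\begin{equation}\label{eq:Gamma}
 \Gamma_0=\id,\qquad \Theta=\varphi^G_h\circ\Gamma_1,\qquad \norm{\Gamma_\mu-\id}_{4\delta}\le Ch^{m+1}.
\end{equation}

\emph{Case (a).} The element $\eta$ is bounded independently of $\eps$ and $h$, and $\eta[\sqrt h]=hG$. Put $\Gamma_\mu:=\varphi_{-1}^{\eta[\tau]}\circ\Pi^\eta_\tau$ with $\tau=\mu\sqrt h$. By \eqref{eq:Pi}, on $\cV_{4\delta}$,
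\[
 \norm{\Gamma_\mu(\by)-\by}\le C\bigl(\sqrt h\,\eps^M+h^{(M+1)/2}\bigr)\le Ch^{2m+1}\le Ch^{m+1}\rho,
\]
because $h^m\le\eps\le\rho$. This gives \eqref{eq:Gamma}.

\emph{Case (b).} The weights $b_j$ are positive and sum to one. Hence the absolute values of all kick times in $\Theta^{m,s}_\tau$ sum to at most $C|\tau|$, whatever $s$ is. So there is a $\tau_0>0$, independent of $s$, such that
\[
 \Delta_\tau:=\Theta^{m,s}_\tau-\varphi_\tau^{\overline B}
\]
is holomorphic and bounded, uniformly in $s$, for $|\tau|\le\tau_0$ and $\by\in\cN$.

The map $\Delta_\tau$ vanishes to order $m+1$ at $\tau=0$. By Lemma~\ref{lem:uhrig}, and since $\overline B\circ R_\pi=\overline B$, it commutes with $R_\pi$ through degree $s-1$ in $\tau$. Therefore its $\bw$-component at $\bw=0$ vanishes to order $s$. The Schwarz lemma, applied in $\tau$ and then in $\bw$, gives
\[
 \norm{\Delta_\tau(\bx,\bw)}\le C|\tau|^{m+1},\qquad
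 \norm{\Delta^{\bw}_\tau(\bx,\bw)}\le C(|\tau|/\tau_0)^s+C|\tau|^{m+1}\norm{\bw}.
\]
Let $|\tau|\le2h$ and take $h$ so small that $2h/\tau_0\le\sqrt h$. By \eqref{eq:s},
\[
 (|\tau|/\tau_0)^s\le h^{s/2}\le h^{m+1}\eps .
\]
Thus $\norm{\Delta_\tau}_{5\delta}\le Ch^{m+1}$.

The four-point mean over $\phi$ equals the full mean on polynomials of degree at most three in $\bw$. So $\overline B-G_1$ vanishes to order four at $\bw=0$, and $\norm{X_{\overline B-G_1}}_{5\delta}\le C\rho^2$. The function $G-G_1$ is $O(\eps)$ and even in $\bw$, so $\norm{X_{G-G_1}}_{5\delta}\le C\eps$. Hence $\norm{X_{\overline B}-Z}_{5\delta}\le C\eps\le Ch^m$. By Gronwall's inequality, $\Gamma_\mu:=\varphi^G_{-\mu h}\circ\Theta^{m,s}_{\mu h}$ satisfies \eqref{eq:Gamma}.

\emph{Both cases.} By \eqref{eq:Gamma}, Cauchy estimates, and the contraction principle, $\Gamma_\mu^{-1}$ is defined on $\cV_{3\delta}$, and $V_\mu:=(\partial_\mu\Gamma_\mu)\circ\Gamma_\mu^{-1}$ satisfies $\norm{V_\mu}_{3\delta}\le Ch^{m+1}$ for $0\le\mu\le1$. The path $t\mapsto\varphi^G_t\circ\Gamma_{t/h}$ leads from $\id$ to $\Theta$ and solves \eqref{eq:mod} with
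\[
 Y(\cdot,t):=h^{-1}(\varphi_t^G)_*V_{t/h}.
\]
Finally, $\Gamma_\mu$ is a composition of families of the form $\varphi_1^{F_\mu}$. Such a family is generated, as $\mu$ varies, by the single-valued Hamiltonian $\int_0^1(\partial_\mu F_\mu)\circ\varphi_{-u}^{F_\mu}\,du$. Sums and symplectic push-forwards of Hamiltonian fields are Hamiltonian, so $Y$ is Hamiltonian.
\end{proof}

\subsection{Averaging over the Phase Cycle}
Extend $Y$ from $[0,h)$ to all $t$ by
\begin{equation}\label{eq:twist}
 Y(\cdot,t+h)=R_\alpha^*Y(\cdot,t).
\end{equation}
Since $R_\alpha^*Z=Z$, the iterates in \eqref{eq:method} are the values $\by_n=\by(nh)$ of a solution of \eqref{eq:mod}. The field $Y$ has period $Lh\le2\sqrt h$. We apply Neishtadt's iterated averaging~\cite{Ne} in the norm $|\cdot|_\rho$, keeping track of the symmetry~\eqref{eq:twist}.

\begin{proposition}\label{prop:avg}
There are $C,c>0$ such that every real solution of \eqref{eq:mod} that stays in $\cV_{\delta/2}$ on $[0,t]$, where $t\le e^{c/\sqrt h}$, satisfies
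\[
 |G(\by(t))-G(\by(0))|\le Ch^m,\qquad |I(\by(t))-I(\by(0))|\le Ch^m\rho^2 .
\]
\end{proposition}
\begin{proof}
We start from $Z_0:=Z$ and $Y_0:=Y$. Suppose that the equation has been brought to the form $\dot\by=Z_k+Y_k$ on $\cV_a$, where both fields are Hamiltonian, $Z_k$ is autonomous and $R_\alpha$-invariant, and $Y_k$ satisfies \eqref{eq:twist} and $\norm{Y_k}_a\le\beta_k$.

The time mean $\overline Y_k$ is $R_\alpha$-invariant. Let $W_k$ be the primitive in $t$ of $Y_k-\overline Y_k$ that has mean zero. It is Hamiltonian, it satisfies \eqref{eq:twist} by uniqueness, and $\norm{W_k}_a\le4\sqrt h\,\beta_k$. Let $\psi_u$ be the time-$u$ flow of $W_k(\cdot,t)$ with $t$ frozen. The substitution $\by=\psi_1(\tilde\by)$ gives the new field
\[
 \psi_1^*(Z_k+Y_k)-\int_0^1\psi_u^*\,\partial_tW_k\,du=Z_{k+1}+Y_{k+1},
\]
where $Z_{k+1}:=Z_k+\overline Y_k$ and
\[
 Y_{k+1}:=(\psi_1^*-1)(Z_k+Y_k)-\int_0^1(\psi_u^*-1)(Y_k-\overline Y_k)\,du .
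\]
These fields are again Hamiltonian and have the same symmetries. Only piecewise continuity of $Y_k$ in $t$ is needed.

If $\norm{W_k}_a\le d/8$, Cauchy estimates for $D\psi_u-\id$ and $DV$ give, for every holomorphic field $V$,
\[
 \norm{(\psi_u^*-1)V}_{a-d}\le6\,d^{-1}\norm{W_k}_a\norm{V}_a\qquad(0\le u\le1).
\]
Take $d=C_1\sqrt h$ with $C_1$ large. By induction we may take $\beta_k=2^{-k}\beta_0$, with $\beta_0=O(h^m)$, while $Z_k$ stays within $2\beta_0$ of $Z$. After $\lfloor\delta/d\rfloor$ steps we obtain, on $\cV_\delta$ and in the norm $|\cdot|_\rho$,
\[
 \dot{\tilde\by}=Z+V+O\bigl(h^me^{-c/\sqrt h}\bigr),\qquad R_\alpha^*V=V,\qquad\norm{V}_\delta\le Ch^m,
\]
where $V$ is autonomous and Hamiltonian. The substitutions and their inverses move points by $O(h^{m+1/2})$ in total. In particular, $\tilde\by$ stays in $\cV_{3\delta/4}$.

Since $\norm{e^{-\phi\cJ}}=e^{|\operatorname{Im}\phi|}$, the function $\phi\mapsto R_\phi^*V(\by)$ is holomorphic and $O(h^m)$ in a strip of fixed width, for $\by\in\cV_{3\delta/4}$. Its frequencies are multiples of $L$. So $V$ differs from its mean over $\phi$ by $O(h^me^{-cL})$, after decreasing $c$. This mean has a Hamiltonian $G'$ that is invariant under all $R_\phi$, and
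\[
 \dot{\tilde\by}=X_{G+G'}(\tilde\by)+O\bigl(h^me^{-c/\sqrt h}\bigr).
\]

The field $X_{G+G'}$ conserves both $G+G'$ and $I/\rho^2$. The derivatives of these two functions are bounded with respect to $|\cdot|_\rho$. Hence they change by $O(h^m)$ along $\tilde\by$ up to time $e^{c/\sqrt h}$.

By \eqref{eq:XF}, $\nabla G'=O(h^m)$. Two points in one component of the real part of $\cV_{3\delta/4}$ are joined within it by a path of bounded length, as one sees by covering $\cC$ with finitely many small balls. Thus $G'$ varies by $O(h^m)$ along $\tilde\by$. Returning from $\tilde\by$ to $\by$ completes the proof.
\end{proof}

\subsection{Error Estimates of Hamiltonian and Solution}\label{ssec:main}
\begin{theorem}\label{thm:main}
Let $m\ge2$ be even, $\cC\subset\cU$ compact, and $\Lambda,T>0$. There are $C,c,h_0>0$ such that the integrator of Section~\ref{ssec:method} has the following properties for all $\eps\in(0,1]$, all $h\in(0,h_0]$, and all initial data satisfying \eqref{eq:data}.
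\begin{itemize}
\item[(i)] If $\br_0,\dots,\br_{n-1}\in\cC$ and $nh\le\exp\bigl(c\max\{h^{-1/2},\eps/h\}\bigr)$, then
\[
 |H(\bz_n)-H(\bz_0)|\le Ch^m .
\]
\item[(ii)] If in addition $\eps\le\sqrt h$, then
\[
 \norm{\bP_n}\le C(\eps+\norm{\bP_0}),\qquad |E(\br_n)-E(\br_0)|\le C(h^m+\eps+\norm{\bP_0}).
\]
\item[(iii)] If the exact solution has $\br(t)\in\cC$ for $0\le t\le T$, then, for $nh\le T$,
\[
 \norm{\br_n-\br(nh)}\le Ch^m,\qquad \norm{\bP_n-\bP(nh)}\le Ch^m(\eps+\norm{\bP_0}).
\]
\end{itemize}
\end{theorem}
\begin{proof}
\emph{The case $\eps\le\sqrt h$.} We first show that $\by(t)\in\cV_{\delta/2}$ for $t\le nh$. By the choice of $\rho$, we have $I(\by_0)\le\rho^2$ and $\by_0\in\cV_{\delta/4}$. Suppose that the claim holds up to time $jh$, where $j<n$. Proposition~\ref{prop:avg} gives $I(\by_j)\le(1+Ch^m)\rho^2$. Since $\br_j\in\cC$ and $\chi=\id+O(\eps)$, the $\bx$-component of $\by_j$ is within $O(\rho)$ of $\cC$. Hence $\by_j\in\cV_{\delta/4}$. During the next step, $\by$ moves by $O(h)$ in $|\cdot|_\rho$, which proves the claim.

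By \eqref{eq:Hchi} and the invariance of $I$ and $G$ under rotations,
\[
 H(\bz_n)=\omega I(\by_n)+G(\by_n)+O(\eps^M).
\]
Since $\omega\rho^2\le C$, Proposition~\ref{prop:avg} gives
\[
 |H(\bz_n)-H(\bz_0)|\le C(\omega\rho^2+1)h^m+C\eps^M\le Ch^m .
\]
This is (i). Part (ii) follows from $\norm{\bP_n}=2I(\by_n)^{1/2}+O(\eps)$ and $G(\by_n)=E(\br_n)+O(\rho)$.

For (iii), conservation of $H$ gives $\norm{\bP(t)}=O(\sqrt\eps)$. Thus $\hat\by(t):=R_{-\omega t}\chi^{-1}(\bz(t))$ is defined, and its $\bx$-component is within $O(\sqrt\eps)$ of $\cC$. As $\chi$ is symplectic, \eqref{eq:Hchi} gives $\dot{\hat\by}=Z(\hat\by)+O(\eps^M)$ in the Euclidean norm. In the norm $|\cdot|_\rho$, this defect is $O(\eps^{M-1})=O(h^m)$. Since $Z$ conserves $I$, it follows that $\hat\by(t)\in\cV_{\delta/4}$ for $t\le T$. Comparison with \eqref{eq:mod} by Gronwall's inequality gives $|\by(t)-\hat\by(t)|_\rho\le Ch^m$, which also keeps $\by(t)$ in $\cV_{\delta/2}$. Rotations are isometries for $|\cdot|_\rho$. The map $\chi$ is uniformly Lipschitz in this norm, because $D\chi=\id+O(\eps)$ and $\eps\le\rho$. This proves (iii).

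\emph{The case $\eps>\sqrt h$.} In the time variable $t/\eps$, the integrator is a splitting method of order $2m+2$ with step $\kappa:=h/\eps<\sqrt h$ for the Hamiltonian $\eps H=2I+\eps B$. Both parts are holomorphic and bounded, uniformly in $\eps$, near the compact set
\[
 \bigl\{\br\in\cC,\ \norm{\bP}^2\le\Lambda^2+4\max\nolimits_{\cC}|E|+2\bigr\}.
\]
We use the standard result of backward error analysis (\cite{BG} and \cite[Theorem~IX.8.1]{HLW}). For a Hamiltonian splitting method of order $k$ with small step $\kappa$ and analytic parts, the energy error is $O(\kappa^k)$ for $n\kappa\le e^{c/\kappa}$, as long as the iterates stay in a given compact set. The constants depend only on the method and on holomorphic bounds near that set. Here this gives
\[
 |H(\bz_n)-H(\bz_0)|\le C\kappa^{2m+2}/\eps\le Ch^m .
\]
By induction, this bound keeps $\bP_n$ in the compact set above. Since $\kappa<\eps$, the condition $nh\le e^{c/(2\kappa)}$ implies $n\kappa\le e^{c/\kappa}$ for small $h$. This proves (i), with $c/2$ in place of $c$.

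The local error is $O(\kappa^{2m+3})$. Each step has local Lipschitz constant $1+O(h)$ in the Euclidean norm of $(\bx,\bw)$, since $\Phi^A$ is an isometry. So the global error on $[0,T]$ is at most
\[
 C\kappa^{2m+3}/h\le Ch^{m+1}/\eps\le C\eps h^m,
\]
which proves (iii).
\end{proof}

\begin{remark}
Let $\bz_0\in\cK$ and $\eps\le\sqrt h$. Part (ii) then proves, for our integrators, the bound $\norm{\bP_n}=O(\eps)$ that is a hypothesis in \eqref{eq:old}. Part (iii) shows that even the rapidly oscillating velocities $\bP/\eps$ are computed with error $O(h^m)$. For a fixed energy tolerance, the number of force evaluations per unit time grows like $\ln(1/\eps)$, whereas the restriction $h\ll\eps$ forces it to grow at least like $1/\eps$.
\end{remark}

\section{Single Massive Vortex ($N=1$) and Optimality of the Cost}
The coefficients of a splitting map do not depend on the potential, so we may test it on
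\[
 N=1,\qquad q_1=1,\qquad E_\lambda(\br):=-\lambda|\br|^2,\qquad 0\le\lambda\le1,
\]
with $\cU=\R^2$. The function $E_1$ is the quadratic part of \eqref{eq:E}. The constants in Theorem~\ref{thm:main} are uniform over this family.

We start at the point $\bz_0\in\cK$ with $\br_0=(1,0)$. For $\lambda=1$, the exact solution moves a distance $h+O(h^2+\eps)$ in time $h$. Thus every method with position error $O(h^2)$, including ours, moves the vortex by at least $h/2$ when $h$ and $\eps/h$ are small. This is the only accuracy that we require below.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/4$ and $0<h\le1/40$. Let $\bz_1$ be the image of $\bz_0$ under a splitting map with $s\ge1$ kicks, and suppose that $|\br_1-\br_0|\ge h/2$ for the potential $E_1$. Then, for some $\lambda\in[0,1]$,
\begin{equation}\label{eq:lower}
 H(\bz_1)-H(\bz_0)\ge\frac1\eps\Bigl(\frac{h}{40s}\Bigr)^{2s}-1 .
\end{equation}
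In particular, if the energy error is at most $1$ for all $\lambda\in[0,1]$ and $\eps\ge e^{-1/h}$, then
\[
 s\ge\frac1{12}\,\frac{\ln\eps}{\ln h}.
\]
\end{theorem}
\begin{proof}
Identify $\R^2$ with $\C$, so that $J$ is multiplication by $-i$. Then
\[
 R_\phi(x,w)=(x,e^{i\phi}w),\qquad \Phi^B_t(x,w)=(x,w)+i\lambda t\,(x+w)\,(1,-1).
\]
Both maps conserve $|x|^2-|w|^2$ for every real $\lambda$. So the image of $\bz_0=(1,0)$ is a pair $(a(\lambda),b(\lambda))$ of polynomials of degree at most $s$ with
\[
 a(0)=1,\qquad |a(\lambda)|^2-|b(\lambda)|^2=1\quad(\lambda\in\R).
\]

We use two classical inequalities \cite[Chapter~5]{BE}. If a polynomial $g$ of degree at most $s$ satisfies $|g|\le1$ on $[-1,1]$, then $|g(u)|\le(2|u|)^s$ for real $|u|\ge1$ (Chebyshev), and $|g'(u)|\le s/\sqrt{1-u^2}$ for $|u|<1$ (Bernstein). Both extend to complex coefficients by considering $\operatorname{Re}(e^{i\theta}g)$.

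Put $\lambda_*:=8s/h$ and suppose that $|b|\le(5\lambda_*)^{-s}$ on $[0,1]$. For $|\lambda|\le\lambda_*$ we have $2|2\lambda-1|\le5\lambda_*$. So the first inequality gives $|b|\le1$, and hence $|a|\le\sqrt2$, on $[-\lambda_*,\lambda_*]$. The second inequality then gives
\[
 |a'(\lambda)|\le\frac{\sqrt2\,s}{\sqrt{\lambda_*^2-1}}<\frac h4\qquad(0\le\lambda\le1).
\]
Therefore $|\br_1-\br_0|\le|a(1)-1|+|b(1)|<h/2$ for $\lambda=1$, contrary to the hypothesis.

Thus $|b(\lambda)|>(h/(40s))^s$ for some $\lambda\in[0,1]$. Since $|a+b|^2\le2+4|b|^2$ and $\omega-4\ge1/\eps$,
\[
 H(\bz_1)-H(\bz_0)=\omega|b|^2-\lambda|a+b|^2+\lambda\ge|b|^2/\eps-1 .
\]
This proves \eqref{eq:lower}.

If the error is at most $1$, then
\[
 2s\ln\frac{40s}{h}\ge\ln\frac1{2\eps}\ge\frac12\ln\frac1\eps .
\]
For $s\le1/h$, the left side is at most $6s\ln(1/h)$, and the last assertion follows. For $s>1/h$, it follows from $1/h\ge\ln(1/\eps)$.
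\end{proof}

For fixed $h$ and $s$, the right side of \eqref{eq:lower} grows like $1/\eps$. The factor $1/\eps$ in \eqref{eq:old} therefore cannot be removed, for all $\eps$ and all potentials, by any choice of coefficients with a bounded number of kicks. For $\eps\ge e^{-1/h}$, the count in Proposition~\ref{prop:structure} is optimal up to a factor depending on $m$. Here the count refers to the whole map from one output $\bz_n$ to the next, including any processing.

\section{Massive Vortex Dipoles and Like-Signed Clusters}\label{sec:dipole}
The only assumption on the numerical solution in Theorem~\ref{thm:main} is that its positions stay in a compact set. For the following configurations, which include the single vortex, this too can be proved.

\begin{corollary}
Let $E$ be the potential~\eqref{eq:E}, and fix $\Lambda>0$ and $\br_0\in\cU$. Suppose that either $N=2$ and $q_1=-q_2$, or all charges are equal and $\sum_j|\br_0^j|^2<1$. Then there are $C,c,h_0>0$ such that, whenever $h\le h_0$, $\eps\le\sqrt h$, and $\norm{\bP_0}\le\Lambda\sqrt\eps$, the numerical solution exists and satisfies the estimates in Theorem~\ref{thm:main}(i) and (ii) for all $nh\le e^{c/\sqrt h}$.
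\end{corollary}
\begin{proof}
We use the identity
\[
 1-2\br^j\cdot\br^k+|\br^j|^2|\br^k|^2=|\br^j-\br^k|^2+(1-|\br^j|^2)(1-|\br^k|^2).
\]
For the dipole, it shows that all three terms of $E$ are nonpositive, and that their sum tends to $-\infty$ at the boundary of $\cU$. So
\[
 \cC:=\{\br\in\cU:\ |E(\br)-E(\br_0)|\le1\}
\]
is compact.

For equal charges, add the condition $\norm{\br}^2\le\frac12(1+\norm{\br_0}^2)$ to the definition of $\cC$. This keeps the vortices away from the wall. Then $E$ differs by a bounded function from $-\sum_{j<k}\ln|\br^j-\br^k|^2$, so the bound on $E$ excludes collisions. Again $\cC$ is compact.

Suppose that $\br_0,\dots,\br_{n-1}\in\cC$. By Theorem~\ref{thm:main}(ii), both $\norm{\bP_n}$ and $E(\br_n)-E(\br_0)$ are $O(h^{1/4})$. The exactly conserved angular momentum satisfies $\ell=-\sum_jq_j|\br^j|^2+O(\norm{\bP})$. For equal charges, this gives $\norm{\br_n}^2=\norm{\br_0}^2+O(h^{1/4})$. Hence $\br_n\in\cC$ for small $h$, and the corollary follows by induction.
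\end{proof}

\section*{Summary and Outlook}
The rotation and the kick of \cite{Oh} suffice to integrate massive vortices explicitly and symplectically, with exact angular momentum and with an energy error $O(h^m)$ that is independent of the mass over exponentially long times. The price is a number of kicks per step proportional to $1+\ln\eps/\ln h$. For $\eps\ge e^{-1/h}$, every splitting method with potential-independent coefficients must pay it.

These results are theoretical, and we have not tested the methods numerically. The kernel for $\eps<h^m$ has closed-form coefficients, but the number $s_0$ from Lemma~\ref{lem:factor} is very large, so short factorizations at low orders would be needed in practice. Our estimates do not cover data with $\norm{\bP_0}$ of order one as $\eps\to0$, whose energy is of order $1/\eps$. It also remains open whether coefficients tailored to the particular potential~\eqref{eq:E} can avoid the logarithmic cost.

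\end{document}
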